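\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gd}{gd}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}

\title{\bf Cross-over to the Bulk Wall:\\ Wall Energies in Ferromagnetic Films of Any Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Otto determined how the energy of a $180^\circ$ wall scales in soft ferromagnetic films of intermediate thickness, for magnetizations that do not vary along the wall. We extend his law to all thicknesses and all material parameters, as a two-sided estimate for the excess over the bulk wall energy. In thick films the excess is logarithmic in the thickness, and we compute it up to a bounded error. If the magnetization may vary along the wall, this logarithm is not optimal. The minimal excess is then doubly logarithmic, and branched Bloch lines attain this scaling.
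\end{abstract}

\section{Introduction}

In an infinite ferromagnet, a domain wall can avoid all magnetic charges, and its profile and energy are explicit \cite{LL}. In a film, the flux carried by this wall runs into the two surfaces. The cheapest way to dispose of it depends on the thickness, and each mechanism has its own scaling law. The closest earlier work is the following.
\begin{itemize}
\item The cross-over from N\'eel walls to asymmetric Bloch walls. Otto \cite{O} found the scaling of the wall energy under three restrictions: the material is soft, the thickness lies in an intermediate range, and the magnetization does not vary along the wall. See also the survey \cite{DKMO}.
\item The limit problem at that cross-over. D\"oring, Ignat and Otto \cite{DIO} identified the limit of the minimal energy by $\Gamma$-convergence, and D\"oring and Ignat \cite{DI} analyzed it for small wall angles. These results keep all three restrictions.
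\item Walls in thick samples. Their caps at the surfaces and the closure of their flux inside the sample are familiar in physics \cite{HS,Ha2}. Shtrikman and Treves \cite{ST} proposed that such walls are subdivided by Bloch lines, and Hartmann \cite{Ha1} studied how a slight zigzag of the wall compensates the resulting surface charges. We know of no matching lower bounds in this literature.
\item Branching. Refinement of a pattern towards a boundary gives the optimal power law for twins \cite{KM} and for magnetic domains \cite{CKO}.
\end{itemize}

We remove the first two restrictions entirely, and the third for thick films. The right quantity to estimate is the \emph{excess} of the wall energy over its bulk value. It is comparable to the full energy in Otto's range and obeys new laws outside it.

Our constructions use Hubert's stream functions \cite{Hu} and combine the zigzag mechanism with branching. Unlike in \cite{KM,CKO}, each refinement replaces the period by a \emph{power} of itself. For the lower bounds we follow \cite{O} in testing Maxwell's equation with logarithmic functions. Here the test functions have to follow a wall whose position and sense of rotation are unknown.

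\section{Walls in films of arbitrary thickness}

We write $(x,y,z)$ for the coordinates across the wall, along the wall and normal to the film. The film is $\Omega=\R\times(\R/L\mathbb Z)\times(0,t)$, with an arbitrary period $L$. Integrals over a period in $y$ are always divided by $L$. With $m_\perp=(m_1,0,m_3)$, a magnetization $m\colon\Omega\to S^2$ is admissible if
\begin{equation}\label{adm}
\nabla m,\ m_\perp\in L^2(\Omega),\qquad \lim_{x\to\pm\infty}m_2=\pm1\quad\text{for a.e. }(y,z).
\end{equation}
Given the exchange length $d$ and the quality factor $Q$, its energy per unit length is
$$
E(m)=d^2\int_\Omega|\nabla m|^2+Q\int_\Omega|m_\perp|^2+\int|\nabla u|^2 .
$$
The last integral extends over $\R\times(\R/L\mathbb Z)\times\R$, and $\nabla u\in L^2$ is determined by
\begin{equation}\label{max}
\int\nabla u\cdot\nabla\zeta=\int_\Omega m\cdot\nabla\zeta
\end{equation}
for all smooth compactly supported $\zeta$ on that space. We put $E=\infty$ if there is no such $u$.

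Let $E_2$ be the infimum of $E$ among $y$-independent admissible $m$, and $E_3$ the infimum among all $L$ and all admissible $m$. The bulk wall energy and the thickness in units of the bulk wall width are
$$
E_0=4\,d\,t\sqrt Q,\qquad T=\frac{t\sqrt Q}{d}.
$$
Otto's result \cite[Proposition 1]{O} can be written as
\begin{equation}\label{otto}
E_2\sim\min\Big\{\frac{t^2}{\ln\frac{t^2}{Qd^2}},\,d^2\Big\}
\qquad\text{for}\quad Q\ll1,\quad Q\ll\Big(\frac td\Big)^2\ll\frac1Q .
\end{equation}
Throughout, $\lesssim$, $\gtrsim$ and $\sim$ hide universal constants, and $c,C$ are positive universal constants.

\begin{proposition}\label{P1}
For all $d,t,Q>0$,
$$
E_2-E_0\sim\min\Big\{\frac{t^2}{\ln\big(2+\frac{t^2}{Qd^2}\big)},\ \frac{d^2}{1+Q}\ln\Big(2+\frac{Qt^2}{d^2}\Big)\Big\}.
$$
\end{proposition}

In the range of (\ref{otto}), $E_0$ is negligible and the second logarithm is of order one, so we recover (\ref{otto}). At $T\sim1$ there is a further cross-over. Beyond it we find the exact coefficient.

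\begin{proposition}\label{P2}
For all $Q>0$ and $T\ge1$,
$$
\Big|E_2-E_0-\frac{2\pi d^2}{1+2Q}\ln T\Big|\lesssim\frac{d^2}{1+Q}.
$$
\end{proposition}

Without the assumption of $y$-independence the law changes.

\begin{proposition}\label{P3}
For every $Q>0$ there is $T_0(Q)$ such that for $T\ge T_0(Q)$,
$$
E_3-E_0\sim\frac{d^2}{\sqrt{1+Q}}\,\ln\Big(1+\frac{\ln T}{\sqrt{1+Q}}\Big).
$$
The threshold $T_0$ is universal for the lower bound, and also for the upper bound if $Q\ge1$.
\end{proposition}

Thus for every material the true excess grows like $\ln\ln T$, and $E_3<E_2$ in sufficiently thick films. In units of the wall width, the two mechanisms are as follows.
\begin{itemize}
\item A $y$-independent Bloch wall carries the flux $\pi$ towards one surface. The flux returns through the domains and the vacuum with a density inversely proportional to the distance. This costs $\ln T$.
\item A wall at $x=h(y,z)$ with sense of rotation $s(y,z)=\pm1$ carries no net charge if $2\partial_yh=\pi\partial_zs$. Bending the wall screens stripes of $s$ of period $p$ within a depth $q$ at the cost $p^2/q^3$. So one step of bounded cost reduces the period from $p$ to $p^{2/3}$, and about $\ln\ln T$ steps are needed.
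\end{itemize}

We do not determine the constant in Proposition \ref{P3}, nor whether its upper bound holds with a threshold that stays bounded as $Q\to0$. We make no claim about $E_3$ for $T\lesssim1$.

\section{Proof}

We measure length in units of $d/\sqrt Q$, so that the film is $0<z<T$, and put
$$
\beta=\frac1{1+2Q},\qquad \ell=\sqrt{1+Q}.
$$
The field $V(m)=\ee_2-m_2m$ satisfies $|V|=|m_\perp|$ and $V\cdot\partial m=\partial m_2$ for each partial derivative. The classical completion of the square gives
$$
\frac{E(m)-E_0}{d^2}=\E(m):=\int_\Omega G^2+\frac1Q\int|\nabla u|^2,
$$
where $G^2=|\partial_xm-V(m)|^2+|\partial_ym|^2+|\partial_zm|^2$. Let $\E_2,\E_3$ be the infima of $\E$ corresponding to $E_2,E_3$. Two lemmas contain the constructions.

\begin{lemma}\label{L1}
We have $\E_2\lesssim\min\{T^2/Q,\,1+T^2\}$. For $T\ge1$ we have $\E_2\le\beta(2\pi\ln T+C)$.
\end{lemma}

\begin{lemma}\label{L2}
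Let $T\ge2$. If $Q\ge1$, then $\E_3\lesssim\ell^{-1}\ln(1+\ell^{-1}\ln T)$. If $Q<1$, then $\E_3\lesssim\ln(1+\ln T)+C(Q)$, where $C(Q)$ depends only on $Q$.
\end{lemma}

For the lower bounds we fix an admissible $m$ of finite energy and describe it by the following functions of $(y,z)$:
\begin{gather*}
\varepsilon=\int|\partial_xm-V(m)|^2dx,\qquad \mu=\int G^2dx,\qquad h=-\frac12\int(m_2-\sgn x)\,dx,\\
S=\int|m_\perp|m_3\,dx,\qquad s=\max\{-1,\min\{1,S\}\}.
\end{gather*}
Here $h$ is the position of the wall and $s$ its sense of rotation. We have
\begin{equation}\label{line}
\int(|\partial_xm|^2+|m_\perp|^2)\,dx=4+\varepsilon .
\end{equation}
Truncating the $x$-integrals and passing to the limit shows that $h,S\in W^{1,1}$, with
\begin{equation}\label{grad}
|\nabla h|+|\nabla S|\lesssim\int|m_\perp|G\,dx\lesssim\sqrt\mu+\mu .
\end{equation}

Lemma \ref{L3} splits $m_\perp$ into a bulk profile and a remainder. The constant $1$ in the bound for the remainder is what yields the exact coefficient. Lemma \ref{L4} uses the stray field to make the profile of Bloch type.

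\begin{lemma}\label{L3}
There are measurable $a(y,z)\in\R$ and $N(y,z)\perp\ee_2$ such that $v=m_\perp-N\sech(x-a)$ satisfies, for a.e. $(y,z)$,
$$
\int|v|^2dx\le\varepsilon,\qquad \big||N|-1\big|\lesssim\sqrt\varepsilon,\qquad N_1^2\le\int m_1^2\,dx .
$$
There is a universal $\varepsilon_0>0$ such that
\begin{equation}\label{loc}
|a-h|+\int|m_2-\sgn(x-h)|\,dx\lesssim1\qquad\text{if }\varepsilon\le\varepsilon_0.
\end{equation}
\end{lemma}

\begin{lemma}\label{L4}
For every Lipschitz $\eta(z)$ with $\eta(0)=\eta(T)=0$,
$$
\int_\Omega\eta^2m_1^2\lesssim\int_\Omega\eta^2G^2+\int_\Omega(\eta^2+\eta'^2)|\nabla u|^2 .
$$
\end{lemma}

The last two lemmas express conservation of flux. In Lemma \ref{L5} it forces the return flux. In Lemma \ref{L6} it forces $s$, at depth about $R$, to have small averages over lengths $R^{7/4}$.

\begin{lemma}\label{L5}
For $T\ge1$ we have $\E_2\ge\beta(2\pi\ln T-C)$. For every $T_1\ge1$ there is $c(T_1)>0$ such that $\E_2\ge c(T_1)\min\{T,T^2/Q\}$ for $T\le T_1$.
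\end{lemma}

\begin{lemma}\label{L6}
Let $T\ge2$ and $K=1+\ell^2\E(m)$. Then
\begin{equation}\label{bv}
\iint(1-|s|)\,dy\,dz\lesssim K,\qquad\iint|\nabla s|\,dy\,dz\lesssim\frac K\ell .
\end{equation}
For $2^{20}\le R\le T$ put $w=R^{19/20}$, $p=R^{7/4}$ and
$$
\varphi(y)=\frac1p\Big(1-\frac{|y|}p\Big)_+,\qquad \bar s(y)=\frac{20}{\ln R}\int_w^Rs(y,z)\frac{dz}z .
$$
Then
\begin{equation}\label{screen}
\int|\varphi*\bar s|\,dy\lesssim\Big(\frac K{\ln R}\Big)^{1/2}.
\end{equation}
\end{lemma}

\pf{Lemma \ref{L1}}
The N\'eel wall $m=(\sech x,\tanh x,0)$ has $G=0$. The trace inequality on each line $z=\text{const}$ gives $|\int_\Omega m\cdot\nabla\zeta|\lesssim T\|\sech\|_{\dot H^{1/2}}\|\nabla\zeta\|_2$. Hence $\E_2\lesssim T^2/Q$.

The other bounds use Hubert's Ansatz \cite{Hu}. Let $\psi(x,z)$ be smooth, with $|\nabla\psi|\le1$ and with equality on a curve $\gamma$ separating $x=-\infty$ from $x=+\infty$. Then
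\begin{equation}\label{hub}
m=\big(-\partial_z\psi,\ \pm\sqrt{1-|\nabla\psi|^2},\ \partial_x\psi\big),
\end{equation}
with the sign switching at $\gamma$, is divergence-free. It is locally Lipschitz, since the square root of a nonnegative $C^2$ function on an open set is \cite{Gl}.

\emph{Step 1: joining profiles.} Call a smooth $f\colon\R\to\R$ a profile if $|f'|\le1$, $\limsup_{|x|\to\infty}|f'|<1$, and its higher derivatives are bounded. Let $f_0,f_1$ be profiles with bounded difference whose graphs have a common tangent of slope $1$ or $-1$. We claim that there is $\psi$ as above which equals $f_0(x)$ and $f_1(x)$ on the two sides of a bounded $z$-interval, and is a convex combination of them for large $|x|$.

Suppose first that both graphs touch the tangent at the same $x_0$. Put $\omega=\min\{(x-x_0)^2,1\}$. Choose a profile $f_*$ with the same value and slope at $x_0$, equal to $f_0$ for large $|x|$, and with $1-|f_*'|\ge\delta\omega$ for some $\delta>0$. This is possible since $\limsup|f_0'|<1$. Also $|f_i-f_*|^2\le M\omega$ for some $M$. For $\psi=(1-\lambda(z))f_i+\lambda(z)f_*$ we get
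$$
|\nabla\psi|^2\le1-\delta\lambda\omega+M\lambda'^2\omega\le1
$$
if $\lambda$ is the square of a sufficiently slow smooth step from $0$ to $1$. Equality holds on $x=x_0$. So we can pass from $f_0$ to $f_*$ and on to $f_1$. If the two points of contact differ, we go through an intermediate profile whose graph contains the segment between them, and let $\gamma$ cross over there.

\emph{Step 2: a cap.} Let $\gd x=\int_0^x\sech$, so that $\gd(\pm\infty)=\pm\pi/2$. Fix a smooth odd nondecreasing $\theta_0$ with $\theta_0=0$ on $[-8,8]$, $\theta_0'\le1/8$, and $\theta_0=\gd$ for large $|x|$. Then $f=\gd-\theta_0$ is a compactly supported profile. We construct $\psi_c$ on $\{z\ge0\}$, giving a Lipschitz field (\ref{hub}), such that for some $R_c\ge1$
\begin{equation}\label{cap}
\psi_c=0\ \text{ for }z=0\text{ and for }|x|\ge R_c,\qquad\psi_c=f(x)\ \text{ for }z\ge R_c .
\end{equation}

Round off the corner of the quadrant $\{x,z>0\}$ to obtain a smooth convex set with curvature at most $1/10$. Let $D$ be the signed distance to its boundary, positive inside, and $D^0(x)=D(x,0)\le0$. On $\{D\le6\}$ the function $D$ is smooth, $D_x,D_z\ge0$, and $\partial_zD_x=\kappa D_xD_z$, where $0\le\kappa\lesssim1$ is the curvature of the level line.

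Choose a smooth $F$ with $|F'|\le1$ that is nondecreasing on $(-\infty,2]$, equals $-1/4$ on $(-\infty,-1]$, is the identity near $[0,2]$, and vanishes on $[5,\infty)$. Choose a smooth $\chi$ with $-2\le\chi'\le0$, equal to $1$ near $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$
\psi=F(D)-\chi(D)F(D^0).
$$
This vanishes for $z=0$ and for $x\le-1$. Where $D\ge1$ we have $|\nabla\psi|=|F'(D)|\le1$. Where $D\le1$, the quantity $A=F'(D)-\chi'(D)F(D^0)$ lies in $[0,1]$, and
$$
\partial_z\psi=AD_z,\qquad\partial_x\psi=AD_x-\chi(D)F'(D^0)D^0_x .
$$
Since $0\le D^0_x\le D_x$, the last expression is a difference of two numbers in $[0,D_x]$. So again $|\nabla\psi|\le1$.

This bound also holds slightly below $z=0$, which gives the Lipschitz property up to the surface. Indeed, equality on $z=0$ occurs only on the boundary of the rounded quadrant. Near such points $A=1$ and $\partial_x\psi=D_x-D_x^0$, and $|D_x-D^0_x|\le D_x$ because $|\partial_zD_x|\lesssim D_x$.

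Let $\gamma$ follow $\{D=3/2\}$ from $z=\infty$ into the region of large $x$, where $\psi=F(z)$, and then descend vertically to $z=0$. Further to the right, multiply $\psi$ by $1-\lambda(x)$ with $\lambda$ as in Step 1. This preserves $|\nabla\psi|\le1$. For large $z$, $\psi$ is the compactly supported profile $F+\chi/4$, which equals $x$ on $[1,2]$. Step 1 joins it to $f$, and (\ref{cap}) follows.

Two caps placed back to back form a wall without stray field in a film of a fixed thickness. Rescaling it gives $\E_2\lesssim1+T^2$. In particular $\E_2\lesssim\beta$ for $T\lesssim1$, and we may now assume that $T$ is large.

\emph{Step 3: the return flux.} Put
$$
\theta=\beta\theta_0\quad\text{if }Q\ge1,\qquad\theta=\theta_0-(1-\beta)\theta_0(\cdot/R_c)\quad\text{if }Q<1 .
$$
Choose a smooth $\rho(z)\ge0$ that vanishes within distance $R_c$ of both surfaces, with $|\rho'|\le1$, $\rho\ge\min\{z,T-z\}-C$ and $\sup|\rho''|+\int|\rho''|\lesssim1$. We use (\ref{hub}) with $\gamma=\{x=0\}$ and
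$$
\psi=\gd x-\Theta,\qquad\Theta=\frac2\pi\,\theta(x)\arctan\frac{|x|}{\rho(z)} .
$$
The function $\Theta$ vanishes for $|x|\le8$. With $r=(x^2+\rho^2)^{1/2}$ it satisfies
$$
|\nabla\Theta|\le\min\Big\{\frac38,\ \frac\beta r(1+Ce^{-c|x|})\Big\},\qquad
|\nabla^2\Theta|\lesssim\frac\beta r\Big(e^{-c|x|}+\frac1r+|\rho''|\Big).
$$
So $G=0$ for $|x|\le8$, and $|\nabla\psi|\le1/2$ elsewhere. There we compare $m$ with the bulk wall $(0,\tanh x,\sech x)$, for which $G=0$. The transverse components differ by $|\nabla\Theta|$, and the second components by at most $C(e^{-|x|}+|\nabla\Theta|)|\nabla\Theta|$. Hence
\begin{align*}
G&\le(1+Ce^{-|x|}+C|\nabla\Theta|)|\nabla\Theta|+C|\nabla^2\Theta|\\
&\le\frac\beta r\Big(1+C\Big(e^{-c|x|}+\frac1r+|\rho''|\Big)\Big).
\end{align*}
Since $\int_{|x|>8}r^{-2}dx\le\min\{\pi/\rho,1/4\}$, we obtain
\begin{equation}\label{uloc}
\int_\Omega G^2\le2\pi\beta^2\ln T+C\beta .
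\end{equation}
If $Q<1$, then $\psi=f+(1-\beta)\theta_0(x/R_c)$ within distance $R_c$ of the surfaces. There we replace the summand $f$ by the cap, reflected at the upper surface. The two summands have disjoint supports and $\beta\sim1$, so (\ref{uloc}) persists.

The only charges are now $\pm g'(x)$ on the two surfaces, where $g=\psi(\cdot,0)$. In both cases $\int g'=\pi(1-\beta)$ and $|g'|\lesssim(1-\beta)e^{-c|x|}$. Thus
$$
\int|\nabla u|^2=\frac1{2\pi}\int\Big|\int g'e^{-ikx}dx\Big|^2\,\frac{1-e^{-|k|T}}{|k|}\,dk\le(1-\beta)^2(\pi\ln T+C).
$$
We add this, divided by $Q$, to (\ref{uloc}), and use $1-\beta=2Q\beta$ and $\beta^2(1+2Q)=\beta$.

\pf{Lemma \ref{L2}}
Let $q_j=2^{k_j}$ with $k_0=\lceil20\ell\rceil$ and $k_{j+1}=\lceil4k_j/3\rceil$. If $T\le10q_0$, then $\ln T\lesssim\ell$ and Lemma \ref{L1} suffices. Otherwise let $n\ge1$ be the first index with $q_n\ge T/10$, and let $L=q_n$. Then
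$$
n\lesssim\ln(1+\ell^{-1}\ln T),\qquad\sum_j\frac{q_{j+1}^2}{q_j^3}\lesssim q_0^{-1/3}\lesssim\frac1\ell .
$$

\emph{Step 1: the pattern.} Let $s_j(y)=\sgn\sin(2\pi y/q_j)$. Take a smooth $\lambda$, equal to $0$ near $(-\infty,1]$ and to $1$ near $[3,\infty)$, whose derivative rises from $0$ to $1$ on one interval and returns to $0$ on another. Both intervals have length $\min\{Q,1/4\}$. For $Q\ge1$ we use one fixed $\lambda$.

We define $s^\circ(y,z)=\pm1$ for $z\le T/2$. Let $0\le j<n$ and $q_j\le z\le3q_j$. Contract each half period of $s_j$ on which $s_j\ne s_{j+1}$ about its midpoint, by the factor $1-\lambda(z/q_j)$. Put $s^\circ=-s_{j+1}$ on the contracted intervals and $s^\circ=s_{j+1}$ elsewhere. This passes from $s_j$ to $s_{j+1}$. Outside these layers, continue $s^\circ$ independently of $z$.

As $s^\circ$ is odd and periodic in $y$, the function $\Psi=\int_0^ys^\circ$ is periodic. In the $j$-th layer, $\partial_z\Psi$ is $\lambda'(z/q_j)$ times a piecewise constant function. That function jumps by $\pm1/2$ at the moving endpoints and is bounded by $Cq_{j+1}/q_j$.

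Reflect $s^\circ$ and $\Psi$ evenly at $z=T/2$. Then shear both, replacing $y$ by $y+(\min\{z,T-z\}-q_0/2)_+$; this is needed only in Step 3. With $h^\circ=\frac\pi2\partial_z\Psi$ we have
\begin{equation}\label{free}
2\partial_yh^\circ=\pi\partial_zs^\circ .
\end{equation}
Let $\Gamma$ consist of the jump curves of $s^\circ$ and the lines $z=q_0/2$, $T/2$, $T-q_0/2$. Its length in the film, per unit length in $y$, is $\lesssim n$. It meets each disc of radius $\ell$ in length $\lesssim\ell$. The jumps of $h^\circ$ are bounded and lie on $\Gamma$. Off $\Gamma$ we have $|\nabla h^\circ|\lesssim\|\lambda''\|_\infty q_{j+1}/q_j^2$ in the $j$-th layer and its mirror image, and $\nabla h^\circ=0$ elsewhere.

Let $\sigma,H$ be the mollifications of $s^\circ,h^\circ$ at scale $\ell$, and $U$ the $\ell$-neighborhood of $\Gamma$ in the film. Then
\begin{equation}\label{patt}
|U|\lesssim n\ell,\qquad\iint(|\nabla\sigma|^2+|\nabla H|^2)\,dy\,dz\lesssim\frac{n+\|\lambda''\|_\infty^2}\ell .
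\end{equation}

\emph{Step 2: the magnetization.} With $\xi=x-H(y,z)$ put
\begin{align*}
m&=\big(\cos\tfrac{\pi\sigma}2\sech\xi,\ \tanh\xi,\ \sin\tfrac{\pi\sigma}2\sech\xi\big),\\
B&=\big(\partial_yH\,(\tanh\xi-\tfrac2\pi\gd\xi)+\sigma\,\partial_zH\sech\xi,\ \tanh\xi,\ \sigma\sech\xi\big).
\end{align*}
By (\ref{free}), $\nabla\cdot B=0$ in $\Omega$. Moreover
$$
G\lesssim(|\nabla\sigma|+|\nabla H|)\sech\xi,\qquad|m-B|\lesssim(1_U+|\nabla H|)\sech\xi .
$$
On each surface $B_3=\sigma(y,0)\sech x$, where $\sigma(\cdot,0)$ is bounded, $q_0$-periodic and of mean zero. The squared $\dot H^{-1/2}$ norm of this trace is therefore at most
$$
C\int|\widehat{\sech}(k)|^2(k^2+q_0^{-2})^{-1/2}dk\lesssim\ln q_0\lesssim\ell .
$$
Writing $m=B+(m-B)$ in (\ref{max}) gives
\begin{equation}\label{ustray}
\int|\nabla u|^2\lesssim\int_\Omega|m-B|^2+\ell .
\end{equation}
For $Q\ge1$, (\ref{patt}) and (\ref{ustray}) yield $\E\lesssim n/\ell+n\ell/Q\lesssim n/\ell$, as claimed.

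\emph{Step 3: Bloch lines without charges.} For $Q<1$, Step 2 loses a factor $1/Q$. We remove the loss by modifying $m$ along the straight slanted parts of $\Gamma$. Their slopes $dy/dz$ lie in $\{\pm3/4,\pm1,\pm5/4\}$.

Fix such a line, with unit tangent $\tau$, unit normal $\nu=(0,\nu_2,\nu_3)$ with $\nu_3>0$, and normal coordinate $r$. On its two sides $m$ is a flat wall
$$
m^\pm=(0,\tanh(x-h_\pm),\pm\sech(x-h_\pm)),
$$
and (\ref{free}) gives $\nu_2(h_+-h_-)=\pi\nu_3$. We have $m^\pm\cdot\nu=f_\pm'$ for the profiles
$$
f_\pm=\nu_2\ln\cosh(x-h_\pm)\pm\nu_3\gd(x-h_\pm).
$$
By the jump relation, $f_+-f_-$ decays exponentially at both ends. The slope of $f_\pm$ equals $\pm1$ at exactly one point, which is the only point where $m^\pm\cdot\tau$ changes sign. Let $(x_0,c_0)$ be the intersection of the tangents at these two points.

Choose a profile $g$ equal to $c_0$ for $|x-x_0|\le R_c$ and to $f_+$ for large $|x|$. Step 1 of the previous proof joins $f_\pm$ to $g\pm f(\cdot-x_0)$. These two profiles are joined to each other by adding to $g$ the translated cap, extended oddly in its second variable. Formula (\ref{hub}), in the frame $(\ee_1,\tau,\nu)$, now gives a Lipschitz divergence-free unit field $m^*(x,r)$. It equals $m^\pm$ on the respective sides of a strip $|r|\le C$. Both $m^*\mp\ee_2$ and $\nabla m^*$ decay exponentially as $x-x_0\to\pm\infty$. Only finitely many directions occur, so all bounds are universal.

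Translating $m^*$ in $r$ changes $\iint(m^*-B)\cdot\tau\,dx\,dr$ at a constant rate. Its absolute value is at least $2\pi$, because $\int(m^+-m^-)\,dx$ is parallel to $\tau$ and has third component $2\pi$. After a bounded translation we thus have
\begin{equation}\label{flux}
\iint(m^*-B)\cdot\tau\,dx\,dr=0 .
\end{equation}

Remove from $\Gamma$ the three horizontal lines, the two unsheared surface layers and the layers where $\lambda''(z/q_j)$ or its mirror image is nonzero. Straight segments remain, $\lesssim\sum1/q_j\lesssim1$ of them per unit length. Shorten each by a bounded amount, so that the strips $|r|\le C$ around them are disjoint, and $m$ and $B$ are invariant along $\tau$ in each strip. The part of $\Gamma$ not covered has length $\lesssim Qn+1$.

In each strip replace $B$ by $B+\chi(m^*-B)$, where $\chi$ depends on the tangential coordinate and falls from $1$ to $0$ over unit length at both ends. Replace $m$ by $m^*$ where $\chi=1$. In the two end pieces use normalized linear interpolation for large $|x-x_0|$. Fill the remaining box by the $0$-homogeneous extension of its Lipschitz boundary values, which has bounded Dirichlet energy in three dimensions.

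The new $B$ has divergence only in the end pieces. There the divergence is bounded, decays exponentially in $x-x_0$, and has integral zero by (\ref{flux}). By Poincar\'e's inequality each end piece adds $O(1)$ to the right-hand side of (\ref{ustray}). Altogether
$$
\int_\Omega G^2\lesssim n+C(Q),\qquad\int|\nabla u|^2\lesssim Qn+C(Q),
$$
which proves the lemma.

\pf{Lemma \ref{L3}}
We use the standard exact expansion about the bulk wall; compare \cite[Section 4.1]{IMS}. Fix $(y,z)$. The function $a\mapsto\int m_2\sech(x-a)\,dx$ tends to $\pm\pi$ at $\pm\infty$. Let $a$ be its smallest zero, and translate so that $a=0$. Put $N=\frac12\int m_\perp\sech$. Then $v$ and $g=m_2-\tanh$ are orthogonal to $\sech$, and $2N_1^2\le\int m_1^2$.

Let $\mathcal L=-\partial_x^2+1-2\sech^2$. The constraint reads $2g\tanh=\sech^2-|m_\perp|^2-g^2$. Inserting it into $\int m_2'^2=\frac43+4\int g\tanh\sech^2+\int g'^2$ and using (\ref{line}), we find
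$$
\varepsilon=\langle\mathcal Lm_\perp,m_\perp\rangle+\langle\mathcal Lg,g\rangle-\int g^2 .
$$
With $A=\partial_x+\tanh$ we have $\mathcal L=A^*A$ and $AA^*=-\partial_x^2+1$. So $\mathcal L$ annihilates $\sech$, and $\mathcal L\ge1$ on the orthogonal complement. Hence $\varepsilon\ge\int|v|^2$.

Next, $\int V\cdot m'=2$ and $\int|V|^2=2|N|^2+\int|v|^2\le4+\varepsilon$. By Cauchy--Schwarz these two integrals differ by at most $\sqrt{(4+\varepsilon)\varepsilon}$. Thus $||N|^2-1|\lesssim\sqrt\varepsilon+\varepsilon$, which gives $||N|-1|\lesssim\sqrt\varepsilon$.

Finally let $\varepsilon\le1$ and $m_2(b)=0$. Since $\int|m_2'|\le\int|m_\perp||m'|\le2+\varepsilon/2$, the negative variation of $m_2$ is at most $1/4$. Therefore $|m_2-\sgn(x-b)|\le\frac43|m_\perp|^2$. This has bounded integral, so $|h-b|\lesssim1$. Also $|m_\perp(b)|=1$ and $\int|m'|^2\le5$, so $|m_\perp|\ge1/2$ for $|x-b|\le1/20$. For small $\varepsilon$, this and $\int|v|^2\le\varepsilon$ force $|a-b|\lesssim1$. This proves (\ref{loc}).

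\pf{Lemma \ref{L4}}
Up to errors $O(G)$ we have $\partial_xm_1=-m_1m_2$, $\partial_xm_2=1-m_2^2$ and $\nabla\cdot m=-m_1m_2$. From $\int\partial_x(m_1^2m_2)\,dx=0$ we get
$$
\int m_1^2\,dx\le3\int m_1^2m_2^2\,dx+C\int|m_1|G\,dx .
$$
By density, (\ref{max}) gives $\int\nabla u\cdot\nabla\zeta=-\int_\Omega\zeta\,\nabla\cdot m$ for $\zeta\in H^1_0(\Omega)$. We take $\zeta=\eta^2m_1m_2$, for which $|\nabla\zeta|\lesssim\eta^2(|m_1|+G)+|\eta\eta'm_1|$. Then
$$
\int_\Omega\eta^2m_1^2\lesssim\int_\Omega\eta^2|m_1|G+\int_\Omega|\nabla u|\big(\eta^2(|m_1|+G)+|\eta\eta'm_1|\big).
$$
Young's inequality completes the proof.

\pf{Lemma \ref{L5}}
Here $m$ is independent of $y$. For the first claim we may assume that $T$ is large. Let $\E^-$ be the part of $\E$ in the half plane $z<T/2$. By symmetry it suffices to show
\begin{equation}\label{half}
\E^-\ge\beta(\pi\ln T-C).
\end{equation}

\emph{Step 1: a surface layer.} Put $F(z)=\int_0^z(\mu+\int|\nabla u|^2dx)\,dz'$. Let $\rho_0$ be the larger of $1$ and $\sup\{z\le T/2:F(z)\ge z^{1/4}\}$. The energy in the layer $0<z<\rho_0$ is at least
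\begin{equation}\label{layer}
\beta F(\rho_0)\ge\beta(\rho_0^{1/4}-1).
\end{equation}
This gives (\ref{half}) if $\rho_0\ge T/16$. Otherwise we use that $F(z)\le z^{1/4}$ on $[\rho_0,T/2]$. Translate so that $h(0)=0$. For $2\rho_0\le z\le T/4$, (\ref{grad}) and Lemma \ref{L4} give
\begin{equation}\label{drift}
|h(z)|\lesssim z^{5/8},\qquad\int_z^{\min\{2z,T/4\}}(\varepsilon+N_1^2)\,dz'\lesssim z^{1/4}.
\end{equation}

\emph{Step 2: the test function.} Let $\varrho(x,z)$ be the number $\rho$ for which $(x,z)$ has distance $\rho$ from the segment $[-\rho^{3/4},\rho^{3/4}]\times\{0\}$. Then $\varrho$ is $1$-Lipschitz, and $\varrho\ge|z|$ with equality for $|x|\le|z|^{3/4}$. The set $\{\varrho<\rho\}$ has area $\pi\rho^2+4\rho^{7/4}$. Put
$$
\zeta=-\beta\int_{2\rho_0}^{T/4}1_{\{\varrho<\rho\}}\,\sgn N_3(\rho)\,\frac{d\rho}\rho,\qquad\Lambda=\ln\frac T{\rho_0}.
$$
We have $|\nabla\zeta|\le\beta/\varrho$ on $\{2\rho_0<\varrho<T/4\}$ and $\nabla\zeta=0$ elsewhere. Hence
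\begin{equation}\label{dir}
\int_{z>0}|\nabla\zeta|^2=\int_{z<0}|\nabla\zeta|^2\le\beta^2(\pi\Lambda+C),\qquad\int_{0<z<\rho_0}|\nabla\zeta|^2\lesssim\beta^2 .
\end{equation}
For $2\rho_0<z<T/4$ we claim
$$
\int N\sech(x-a)\cdot\nabla\zeta\,dx\ge\frac{\pi\beta}z\Big(1-C\big(\sqrt\varepsilon+|N_1|+z^{-1/8}\big)\Big).
$$
If $\varepsilon>\varepsilon_0$, this follows from $|N|\lesssim\sqrt\varepsilon$ and $|\nabla\zeta|\le\beta/z$. If $\varepsilon\le\varepsilon_0$, then $|a|\lesssim z^{5/8}$ by (\ref{loc}) and (\ref{drift}). So all but $O(z^{-1/8})$ of the mass $\pi$ of $\sech(x-a)$ lies in $|x|<z^{3/4}$. There $N\cdot\nabla\zeta=\beta|N_3|/z$, and $|N_3|\ge1-C\sqrt\varepsilon-|N_1|$. This proves the claim.

By (\ref{drift}), the errors are summable over dyadic intervals. The lines $0<z<2\rho_0$ contribute $O(\beta)$, since $|\nabla\zeta|\le\beta/\rho_0$ and $F(2\rho_0)\lesssim\rho_0$. Thus
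$$
W:=\int_\Omega N\sech(x-a)\cdot\nabla\zeta\ge\beta(\pi\Lambda-C).
$$

\emph{Step 3: duality.} By (\ref{max}), $W=\int\nabla u\cdot\nabla\zeta-\int_\Omega v\cdot\nabla\zeta$. Let $\omega=1/2$ for $0<z<\rho_0$ and $\omega=1$ elsewhere. Young's inequality, Lemma \ref{L3} and (\ref{dir}) give
\begin{align*}
2W&\le\int_{z<T/2}\omega\Big(\frac{|\nabla u|^2}Q+1_\Omega|v|^2\Big)+\int\frac{Q+1_\Omega}\omega|\nabla\zeta|^2\\
&\le\E^--\frac\beta2F(\rho_0)+\beta(\pi\Lambda+C).
\end{align*}
With (\ref{layer}) we obtain $\E^-\ge\beta(\pi\ln T-\pi\ln\rho_0+\frac12\rho_0^{1/4}-C)$, and (\ref{half}) follows.

\emph{Step 4: the case $T\le T_1$.} In this step constants depend on $T_1$. We may assume $\int_0^T\mu\le\delta T$ with $\delta$ small. Pick $z_0$ with $\mu(z_0)\le\delta$, put $N=N(z_0)$, and translate so that $a(z_0)=0$. Integrating $\partial_zm$ shows that $\int|m_\perp-N\sech x|^2dx\lesssim\delta$ for all $z$. Let $\chi\ge0$ be an even cut-off function equal to $1$ on $[-T_1,T_1]$, and $\zeta=(N_1x+N_3z)\chi(x)\chi(z)$. For $0<z<T$,
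$$
\int N\sech x\cdot\nabla\zeta\,dx=N_1^2\int x\chi\sech x\tanh x\,dx+N_3^2\int\chi\sech x\,dx\gtrsim1 .
$$
For small $\delta$, (\ref{max}) gives $T\lesssim\int_\Omega m\cdot\nabla\zeta\lesssim\|\nabla u\|_2$. Hence $\E\gtrsim T^2/Q$.

\pf{Lemma \ref{L6}}
\emph{Step 1: the sense of rotation.} Put
$$
f=\mu+\int m_1^2\,dx,\qquad k(y)=1+\int_0^Tf\,dz+\iint|\nabla u|^2\,dx\,dz .
$$
The mean of $k$ is $\lesssim K$. This follows from (\ref{line}) within distance $1$ of the surfaces, and from Lemma \ref{L4} elsewhere.

Let $f_0\le\varepsilon_0$ be a small universal constant. Where $f\le f_0$, Lemma \ref{L3} gives $S=2|N|N_3+O(\sqrt f)$. Hence there $|S|>1$, $s=\sgn N_3$ and $|N-s\ee_3|\lesssim\sqrt f$. So the set $\{|s|<1\}$ has measure $\lesssim K$. As $\nabla s=0$ a.e. outside it, (\ref{grad}) gives $\iint|\nabla s|\lesssim\sqrt{K\E}+\E\lesssim K/\ell$. This proves (\ref{bv}).

Put $\tilde a=a$ where $f\le f_0$ and $\tilde a=h$ elsewhere. By Lemma \ref{L3} and (\ref{line}),
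\begin{equation}\label{dec}
m_\perp=s\,\ee_3\sech(x-\tilde a)+\tilde v,\qquad\int|\tilde v|^2dx\lesssim f,\qquad|\tilde a-h|\lesssim1 .
\end{equation}

\emph{Step 2: the position of the wall.} From now on we regard all functions as periodic in $y\in\R$, and integrals are not averaged. By periodization, (\ref{max}) holds for Lipschitz $\zeta$ with compact support in $\R^3$. Let $K_0\ge1$ be the mean of $k$ over $(-2p,2p)$. By translation and Jensen's inequality, (\ref{screen}) follows from
\begin{equation}\label{point}
\Big|\int\varphi\,\bar s\,dy\Big|\lesssim\Big(\frac{K_0}{\ln R}\Big)^{1/2}.
\end{equation}
Since $|\bar s|\le1$, we may assume $K_0\le\ln R$.

Let $H(y)$ be the mean of $h$ over $(y-R,y+R)\times(0,R)$. Let $\tilde k(y)$ be $k(y)$ plus the mean of $k$ over $(y-R,y+R)$. The mean of $\tilde k$ over $(-p,p)$ is $\lesssim K_0$. For a.e. $|y|<p$, (\ref{grad}) and Cauchy--Schwarz give
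\begin{align}
|H'|&\lesssim\frac{\sqrt{pK_0}}R+\frac{pK_0}{R^2}\lesssim K_0R^{-1/8}\lesssim1,\label{Hp}\\
D(y)&:=\sup_{0<z<R}|h(y,z)-H(y)|\lesssim(R\tilde k)^{1/2}+\tilde k\lesssim R^{1/2}\tilde k.\label{DD}
\end{align}
For (\ref{DD}), compare $h$ first with its mean over $0<z<R$, and then that mean with $H$.

\emph{Step 3: the test function.} Fix $b\in C_0^\infty(\frac12,1)$ with $\int b=1$. For $\rho\ge0$ put
$$
Z(\rho)=\frac{20}{\ln R}\Big(\int_w^R1_{\{z>\rho\}}\frac{dz}z-\frac{R-w}R\,b\Big(\frac\rho R\Big)\Big).
$$
Then $|Z|\lesssim1$, $Z'$ is supported in $[w,R]$, $|Z'|\lesssim1/(\rho\ln R)$, and
\begin{equation}\label{mean}
\int_0^RZ\,d\rho=0 .
\end{equation}
We test (\ref{max}) with
$$
\zeta=\varphi(y)\,Z\big(\max\{|x-H(y)|,|z|\}\big).
$$
By (\ref{Hp}), $\int|\nabla\zeta|^2\lesssim p^{-1}(1/\ln R+R^2/p^2)\lesssim1/(p\ln R)$. Hence
\begin{equation}\label{t1}
\Big|\int\nabla u\cdot\nabla\zeta\Big|+\Big|\int_\Omega\tilde v\cdot\nabla\zeta\Big|\lesssim\Big(\frac{K_0}{\ln R}\Big)^{1/2}.
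\end{equation}
In the film, $\partial_z\zeta=\varphi Z'(z)1_{\{|x-H|<z\}}$. The mass of $\sech(x-\tilde a)$ outside $|x-H|<z$ is $\lesssim(1+D)/z$. By (\ref{DD}) and $\int|Z'|\lesssim1$,
\begin{equation}\label{t2}
\int_\Omega s\sech(x-\tilde a)\,\partial_z\zeta=-\pi\int\varphi\,\bar s\,dy+O\Big(\frac1{\ln R}+\frac{K_0R^{1/2}}w\Big).
\end{equation}

\emph{Step 4: the flux along the wall.} It remains to bound $\int_\Omega m_2\partial_y\zeta$. As $\zeta$ is even in $x-H$,
$$
\int\sgn(x-H)\,\partial_y\zeta\,dx=2\varphi H'Z(z).
$$
By (\ref{mean}) this integrates to zero in $z$. So we may replace $m_2$ by $g=m_2-\sgn(x-H)$. We use
$$
|\partial_y\zeta|\lesssim p^{-2}1_{\{|x-H|<R\}}+p^{-1}|H'|\,|Z'(|x-H|)|.
$$
By (\ref{loc}) and $|g|\le2$, we have $\int_{|x-H|<R}|g|\,dx\lesssim1+D+R\varepsilon$. After integration over $|y|<p$ and $0<z<R$, the first term therefore contributes $\lesssim K_0R^{3/2}/p=K_0R^{-1/4}$.

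For the second term let $J=\int|g|\,|Z'(|x-H|)|\,dx$. Always $J\lesssim1$. If $\varepsilon\le\varepsilon_0$ and $D<w$, then $\sgn(x-H)=\sgn(x-h)$ for $|x-H|\ge w$, so $J\lesssim1/w$ by (\ref{loc}). By (\ref{DD}), $D\ge w$ implies $\tilde k\gtrsim w^2/R$. Hence
$$
\int_0^RJ\,dz\lesssim\frac Rw+k+\frac{R^2}{w^2}\,\tilde k\lesssim R^{1/10}\tilde k .
$$
Together with (\ref{Hp}) this gives
\begin{equation}\label{t3}
\Big|\int_\Omega m_2\,\partial_y\zeta\Big|\lesssim K_0R^{-1/4}+K_0^2R^{-1/40}.
\end{equation}
We insert (\ref{dec}) into (\ref{max}). Since $1\le K_0\le\ln R$, the estimates (\ref{t1})--(\ref{t3}) yield (\ref{point}).

\pf{Propositions \ref{P1} and \ref{P2}}
Proposition \ref{P2} is contained in Lemmas \ref{L1} and \ref{L5}. Proposition \ref{P1} is equivalent to $\E_2\sim\min\{A_1,A_2\}$, where
$$
A_1=\frac{T^2}{Q\ln(2+T/Q)},\qquad A_2=\frac{\ln(2+T)}{1+Q}.
$$
Let $\delta$ be a small universal constant. If $Q/\delta\le T\le\delta$, then (\ref{otto}) applies and says $\E_2+4T\sim\min\{A_1,1\}$. For small $\delta$ the term $4T$ can be absorbed, and $A_2\sim1$.

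If $T\ge\delta$, then $A_1\gtrsim A_2$, because $\ln(2+T/Q)\lesssim\ln(2+T)\ln(2+1/Q)$ and $Q\ln(2+1/Q)\lesssim1+Q$. For $T$ above a universal $T_1$, Proposition \ref{P2} gives $\E_2\sim A_2$. For $\delta\le T\le T_1$, Lemmas \ref{L1} and \ref{L5} give $\E_2\sim1/(1+Q)\sim A_2$.

Finally, if $T\le\min\{\delta,Q/\delta\}$, the same two lemmas give $\E_2\sim T^2/Q\sim A_1\lesssim A_2$.

\pf{Proposition \ref{P3}}
The upper bound follows from Lemma \ref{L2}. For the lower bound let $K$ be as in Lemma \ref{L6}, and let $C_1$ be a large universal constant. Suppose that $\ln R\ge C_1K$ and $R^2\le T$. Then (\ref{screen}) gives $\int|\varphi*\bar s|\,dy\le1/4$. By (\ref{bv}) there is $z_1\in(R,R^{19/10})$ with
$$
\int\big(|\partial_ys|+1-|s|\big)(y,z_1)\,dy\lesssim KR^{-19/10}.
$$
Consequently $\int|\varphi*s(\cdot,z_1)|\,dy\ge1-CKpR^{-19/10}\ge3/4$. Since $\bar s$ is an average of $s$ over $w<z<R$,
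\begin{equation}\label{gen}
\int_{R^{19/20}}^{R^{19/10}}\!\!\int|\partial_zs|\,dy\,dz\ge\int|s(\cdot,z_1)-\bar s|\,dy\ge\frac12 .
\end{equation}

Put $R_j=\exp(2^jC_1K)$, and let $n\ge0$ be the first index with $R_n^2>T$. The layers in (\ref{gen}) for $R_0,\dots,R_{n-1}$ are disjoint. So (\ref{bv}) gives $n\lesssim K/\ell=:X$, and
$$
\frac{\ln T}\ell<2^{n+1}C_1X\le e^{CX}-1 .
$$
Therefore
$$
1+\ell^2\E(m)=K\gtrsim\ell\ln\Big(1+\frac{\ln T}\ell\Big)\ge\ln(1+\ln T).
$$
For $T$ above a universal threshold the summand $1$ can be absorbed. No constant depends on the period $L$, so this is the lower bound for $E_3$.

\end{document}
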